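# Cold SuperWIMP Dark Matter and the Lithium Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Late decays to superWIMP dark matter were proposed as an explanation of the low observed ⁷Li abundance. The proposal relied on a cancellation in deuterium that ³He data have since excluded. We show that superWIMPs can explain lithium with no cancellation, and we determine what this requires. For any electromagnetic injection spectrum and history, the ⁷Be optical depth due to photons below the deuterium threshold is at most $2.5\times10^3$ times the fractional heating of the cosmic microwave background (CMB). The constant is optimal to within about 25%. In two-body decays the heating is bounded by the present dark matter velocity. Lyman-α data then limit this reduction of lithium to less than 20%, for all masses and lifetimes. The obstruction disappears if the energy leaves in many photons. We give an effective theory in which a 280 GeV parent descends an oscillator ladder to a 100 GeV superWIMP. It supplies all of the cold dark matter, gives ⁷Li/H $=(1.3\text{–}1.7)\times10^{-10}$, changes D/H by less than 0.3%, and predicts a CMB distortion $\mu\approx5\times10^{-6}$. The level spacing and the parent's abundance are inputs.

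## I. Introduction

Feng, Rajaraman and Takayama proposed that dark matter consists of superWIMPs, almost inert particles made in the late decay of a metastable parent [1]. They then argued that these decays may already have left a trace [2]. For weak-scale masses, the dark matter density fixes the electromagnetic energy release at $\zeta_{\rm EM}\sim10^{-9}$ GeV per background photon. At a lifetime $\tau\approx3\times10^6$ s, this release lowers ⁷Li to its observed level, while the deuterium it destroys is replaced through ⁴He breakup [3].

That explanation has not survived, because the same breakup overproduces ³He [4]. Numerical cascade calculations now find a purely radiative solution only for photons between the breakup thresholds of ⁷Be and D, at 1.59 and 2.22 MeV [5–8]. We call this range the window. The minimal particles that emit such photons have MeV masses and are constrained by supernova data [9].

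Whether the window can be used by the dark matter has remained unclear. Alcaniz et al. considered decays to a photon and a much lighter daughter, and found that the daughter is too hot to be more than about 1% of the dark matter [10]. Poulin and Serpico suggested nearly degenerate states [6], for which that argument does not apply.

The most recent solutions take a different route. They use injected neutrons to remove ⁷Be and later photons to remove the resulting excess of deuterium [9,11]. The single-particle models of Ovchynnikov reach ⁷Li/H $\approx2.2\times10^{-10}$, and populations of Q-balls reach lower values [9]. Deuterium fixes their lifetimes to a few percent, and they do not provide the dark matter.

Here we obtain two results. The first is a bound on ⁷Be destruction in the window, valid for every injection spectrum and history. With momentum conservation, it closes the window for two-body decays that produce all of the dark matter. The second is a superWIMP that evades this conclusion and solves the lithium problem. We know of no earlier model, consistent with present deuterium data, in which the decays that remove lithium also produce all of the cold dark matter.

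Several ingredients are due to others. The window and the yield of unscattered photons are from Refs. [5,6]. The warmness of superWIMPs was studied in Refs. [12]. Decay chains in dark towers appear in Dynamical Dark Matter [13], and photodissociation by dark matter with excited levels in Ref. [14]. All numbers below follow from closed formulas or one-dimensional integrals. No cascade or nucleosynthesis code was run.

## II. SuperWIMP Properties

The decays of interest occur during radiation domination, when

$$t=1.32\times10^6~{\rm s}\left(\frac{\rm keV}{T}\right)^2,\qquad a=2.35\times10^{-7}\,\frac{\rm keV}{T}. \tag{1}$$

We set $a=1$ today. For $\Omega_{\rm DM}h^2=0.120$, baryon-to-photon ratio $\eta=6.12\times10^{-10}$ and $Y_p=0.245$,

$$\frac{n_e}{n_\gamma}=5.37\times10^{-10},\qquad \frac{\rho_{\rm DM}}{n_e}=5730~{\rm MeV},\qquad \frac{\Omega_{\rm DM}}{\Omega_\gamma}=4850. \tag{2}$$

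SuperWIMPs of mass $m$ are taken to be all of the dark matter. If electromagnetic energy $d\rho_{\rm EM}$ is released per unit volume, the fractional heating is

$$\epsilon=\int d\epsilon,\qquad d\epsilon=\frac{d\rho_{\rm EM}}{\rho_\gamma}. \tag{3}$$

### A. Two-body decays

Let a parent at rest decay to a superWIMP and one nearly massless particle. This covers the Bino, slepton and Kaluza-Klein cases of Ref. [2]. The superWIMP's momentum $p$ equals the energy of its partner, so the electromagnetic energy released obeys $E_{\rm EM}\le p$. A superWIMP born at scale factor $a_d$ has unperturbed velocity $v_0=a_dp/m$ today.

A comoving number density $dn_0$ of decays gives $d\epsilon=a_dE_{\rm EM}\,dn_0/\rho_{\gamma0}\le mv_0\,dn_0/\rho_{\gamma0}$. Summing over decays,

$$\epsilon\le\frac{\Omega_{\rm DM}}{\Omega_\gamma}\langle v_0\rangle , \tag{4}$$

with equality when the partner is a photon. The masses and the lifetime have dropped out.

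The velocity is constrained through the free-streaming length $\lambda=\int v\,dt/a$. For $a_d,v_0\ll a_{\rm eq}=2.9\times10^{-4}$,

$$\lambda=\frac{v_0\,\ell}{H_0\sqrt{\Omega_r}},\qquad \ell=\ln\frac{8a_{\rm eq}}{a_d+\sqrt{a_d^2+v_0^2}}. \tag{5}$$

A thermal relic of mass $m_W$ has $\langle v_0\rangle=1.19\times10^{-7}({\rm keV}/m_W)^{4/3}$. The Lyman-α forest gives $m_W>5.7$ keV at 95% CL [15], which corresponds to $\langle v_0\rangle=1.16\times10^{-8}$ and $\ell=12.2$. Matching mean free-streaming lengths, we require

$$\langle v_0\ell\rangle\lesssim1.4\times10^{-7}. \tag{6}$$

This is the usual approximate way to transfer a warm dark matter limit (see Refs. [16] for comparisons with full transfer functions). It is suited to a single-peaked velocity distribution, such as the Rayleigh distribution produced by one exponential decay.

### B. Ladder superWIMPs

Equation (4) can be evaded by emitting many photons, since their energies add linearly while their recoils add in quadrature. Consider a neutral particle with an internal harmonic oscillator of frequency $\omega$ and a dipole coupling to the photon. Its levels are Dirac fields $\psi_n$ with

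$$\mathcal L=\sum_{n=0}^N\bar\psi_n(i\gamma^\mu\partial_\mu-m-n\omega)\psi_n+\frac d2\sum_{n=1}^N\sqrt n\,\left(\bar\psi_{n-1}\sigma^{\mu\nu}\psi_nF_{\mu\nu}+{\rm h.c.}\right). \tag{7}$$

The ground state $\psi_0$ is the superWIMP. It is stable because total $\psi$ number is conserved. The parent is $\psi_N$, heavier by $\Delta m=N\omega$.

For $\omega\ll m$, each step emits an isotropic photon of energy $\omega$ at the rate

$$\Gamma_n=\frac n\tau,\qquad \frac1\tau=\frac{d^2\omega^3}{\pi}. \tag{8}$$

It follows that $d\langle n\rangle/dt=-\langle n\rangle/\tau$. The energy is therefore released with the history $e^{-t/\tau}$ of an ordinary decay, with $\zeta_{\rm EM}=3.08\times10^{-9}~{\rm GeV}\,(\Delta m/m)$.

The step that ends on level $n$ changes the velocity by $\omega/(m+n\omega)\le\omega/m$ in an independent random direction. Each kick then redshifts. Since $a^2\propto t$ and the mean emission time is $\tau$,

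$$\langle v_0^2\rangle\le N\,\frac{\omega^2}{m^2}\,a^2(\tau)=\frac{\omega\,\Delta m}{m^2}\,a^2(\tau). \tag{9}$$

Our benchmark is

$$m=100~{\rm GeV},\quad \Delta m=180~{\rm GeV},\quad \omega=2.18~{\rm MeV},\quad \tau=5\times10^5~{\rm s}. \tag{10}$$

It has $N=8.3\times10^4$, $d=2.0\times10^{-11}~{\rm GeV}^{-1}$ and $\zeta_{\rm EM}=5.5\times10^{-9}$ GeV. Equation (9) gives $v_{0,\rm rms}\le9.1\times10^{-10}$, which satisfies Eq. (6) by more than a factor of ten.

## III. Baryometry

### A. Standard BBN and CMB baryometry

At the CMB baryon density, standard Big Bang nucleosynthesis (BBN) predicts ⁷Li/H $=5.53\times10^{-10}$. The value inferred from metal-poor stars is $(1.45\pm0.25)\times10^{-10}$. Deuterium is measured to be D/H $=(2.508\pm0.029)\times10^{-5}$, within a few percent of its prediction. We take these values from Ref. [9]. Stellar depletion may contribute to the lithium deficit, but here we treat the deficit as primordial.

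About 95% of the mass-7 yield is ⁷Be at the relevant times. If each ⁷Be nucleus sees a photodisintegration optical depth $\delta$, then

$$^7{\rm Li/H}=5.53\times10^{-10}\left(0.05+0.95\,e^{-\delta}\right). \tag{11}$$

Reaching the observed $2\sigma$ range requires $\delta>1.1$. The central value corresponds to $\delta=1.5$.

### B. A bound on selective destruction of ⁷Be

The window is $Q<E\le E_D$, with $Q=1.587$ MeV and $E_D=2.226$ MeV. Let $\delta_w$ be the part of $\delta$ caused by photons in the window, whether injected there or produced in a cascade. We will show that any injection of photons and electrons obeys

$$\boxed{\;\delta_w\le\int K(T)\,d\epsilon\le2.52\times10^3\,\epsilon,\qquad K(T)=\frac{1065\,(T/{\rm keV})}{0.89+0.64\,(T/3.57~{\rm keV})^3}.\;} \tag{12}$$

**Cross sections.** Detailed balance with ground-state ³He(α,γ)⁷Be capture gives [17]

$$\sigma_7(E)=\frac{m_rS_0}{2E^2}\exp\left(-\frac{5.19}{\sqrt{(E-Q)/{\rm MeV}}}\right), \tag{13}$$

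where $m_r=1602$ MeV is the reduced mass. In the window we use

$$S_0=0.265~{\rm keV\,b}\times e^{0.58(E_D-E)/{\rm MeV}},$$

which represents the measured $S$ factor and branching ratio [17,18]. Then $\sigma_7(E_D)=0.0649$ mb. All optical depths scale with $S_0$, whose uncertainty is below about 10%.

We express photon interaction rates as cross sections per background electron. The Klein-Nishina cross section $\sigma_C$ decreases with energy, and $\sigma_C(E_D)=137.6$ mb. Scattering on background photons occurs at the rate $0.1513\,\alpha^4E^3T^6/m_e^8$ [19], which gives

$$\Sigma_\gamma=3.03~{\rm mb}\,(E/E_D)^3(T/{\rm keV})^3 .$$

Define $\Sigma=\sigma_C+\Sigma_\gamma$ and $s=\Sigma_\gamma/\sigma_C$. The ratio $s$ increases with $E$, and $s(E_D)=(T/3.57~{\rm keV})^3$. With $x=E'/E$, the spectra of outgoing photons are [19]

$$R_C=\frac{\pi r_e^2m_e}{E^2}\left(x+\frac1x-\sin^2\theta\right),\qquad R_\gamma=\frac{20\,\Sigma_\gamma(E)}{7E}\,(1-x+x^2)^2 . \tag{14}$$

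**Transport.** A photon travels a mean distance $1/(n_e\Sigma)$ before it interacts. Injecting $dn$ photons per unit volume at an energy $E$ in the window therefore gives $d\delta_w=W(E)\,dn/n_e$, where

$$\Sigma(E)W(E)=\sigma_7(E)+\int_Q^E\left(R_C+R_\gamma\right)W(E')\,dE'. \tag{15}$$

This equation rests on three standard approximations.

1. Interactions are fast compared with the expansion, since $n_e\sigma_C/H\approx2\times10^5\,(T/{\rm keV})$.
2. Thermal energies are neglected relative to MeV energies, and the low-energy form of $\Sigma_\gamma$ is used. The corrections are at most a few percent at $T\approx3$ keV.
3. Recoil electrons do not return photons to the window. Their kinetic energy is at most 2.0 MeV, so they would need a background photon above 45 keV.

Pair production adds an absorption term to $\Sigma$. This lowers every term in the iterative solution of Eq. (15), so it may be omitted in an upper bound. On background photons, the threshold cross section gives

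$$\Sigma_{\rm pair}\simeq6\times10^8~{\rm b}\,\sqrt{\nu/\pi}\,e^{-\nu},\qquad \nu=m_e^2/(ET).$$

This is unimportant below 4.5 keV. It makes $W$ negligible above 10 keV, where approximations 2 and 3 deteriorate.

**Step 1: steepness of the cross section.** With energies in MeV, Eq. (13) gives

$$E^2\frac{d\ln\sigma_7}{dE}=\frac{2.595\,E^2}{(E-Q)^{3/2}}-2E-0.58E^2 .$$

Each term decreases across the window, the first because $E<4Q$. The minimum is at $E_D$ and exceeds $\Lambda=17.8$ MeV. Hence $\sigma_7/E^2\le\sigma_7'/\Lambda$, and

$$\int_Q^E\frac{\sigma_7(E')}{E'^2}\,dE'\le\frac{\sigma_7(E)}{\Lambda}. \tag{16}$$

**Step 2: the kernels.** Since $x+1/x\le2/x^2$ and $\sigma_C(E')\ge\sigma_C(E_D)$,

$$R_C\le\frac{L_C\,\sigma_C(E')}{E'^2},\qquad L_C=\frac{2\pi r_e^2m_e}{\sigma_C(E_D)}=1.853~{\rm MeV}.$$

In the window $x\ge Q/E_D>0.71$, so

$$x-(1-x+x^2)^2=(1-x)(x^3-x^2+2x-1)\ge0 .$$

Using also $\Sigma_\gamma(E)=\Sigma_\gamma(E')/x^3$, we find

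$$R_\gamma\le\frac{L_\gamma\,\Sigma_\gamma(E')}{E'^2},\qquad L_\gamma=\frac{20}{7}E_D=6.36~{\rm MeV}.$$

Fix an injection energy $E_0$ and let $s=s(E_0)$. Because $L_\gamma>L_C$ and $s(E')\le s$, all $E'\le E\le E_0$ satisfy

$$\frac{R_C+R_\gamma}{\Sigma(E')}\le\frac{L_C+L_\gamma s}{(1+s)\,E'^2}. \tag{17}$$

**Step 3: summing the cascade.** Solve Eq. (15) by iteration for $\Sigma W$. By Eqs. (16) and (17), the term with $j$ scatterings is at most $q^j\sigma_7$, where

$$q=\frac{L_C+L_\gamma s}{(1+s)\Lambda}\le\frac{0.11+0.36\,s}{1+s}<1 .$$

All terms are positive. Keeping only the first, or summing the geometric series, gives

$$\frac{\sigma_7}{\sigma_C\,(1+s)}\le W\le\frac{\sigma_7}{\sigma_C\,(0.89+0.64\,s)}. \tag{18}$$

**Step 4: arbitrary injection.** Step 1 gives $d\ln\sigma_7/d\ln E\ge\Lambda/E_D>4$, while $E(0.89\,\sigma_C+0.64\,\Sigma_\gamma)$ grows no faster than $E^4$. The upper bound on $W/E$ is therefore largest at $E_D$:

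$$\frac{W(E)}{E}\le k(T)\equiv\frac{2.12\times10^{-4}~{\rm MeV}^{-1}}{0.89+0.64\,s(E_D)} . \tag{19}$$

Now inject an electron, a positron or a harder photon with energy $E$. Follow each branch of its cascade until it first produces a photon below $E_D$. These photons carry total energy at most $E$, and Eq. (19) applies to each of them. The particle thus contributes at most $kE$, whatever the details of its cascade.

It follows that $d\delta_w\le k\,d\rho_{\rm EM}/n_e=k\,(\rho_\gamma/n_e)\,d\epsilon$. With $\rho_\gamma/n_e=5.03\times10^6~{\rm MeV}\,(T/{\rm keV})$, this is the first inequality in Eq. (12). The function $K(T)$ peaks at $T=3.2$ keV with the value $2.52\times10^3$, which gives the second.

The bound is nearly attained. By the lower bound in Eq. (18), a line just below $E_D$ injected at $T=2.8$ keV has $\delta_w\ge2.0\times10^3\,\epsilon$.

### C. SuperWIMPs and the ⁷Li underabundance

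**Two-body decays.** Equations (4) and (12) give

$$\delta_w\le1.22\times10^7\,\langle v_0\rangle \tag{20}$$

for all masses and lifetimes. A solution therefore needs $\langle v_0\rangle\ge9\times10^{-8}$, the velocity of a 1.2 keV thermal relic.

To apply Eq. (6), we weight each decay by its time of birth:

$$\delta_w\le4850\,\left\langle (K/\ell)\,v_0\ell\right\rangle .$$

For $v_0\lesssim a_d$ we have $\ell\approx8.5+\ln(T/{\rm keV})$, and $K/\ell$ peaks near 3 keV at about 260. Thus

$$\delta_w\lesssim0.18 . \tag{21}$$

Window photons can remove only about 16% of the lithium. Even the very conservative limit $m_W>1.9$ keV [20] gives $\delta_w\lesssim0.7$, short of the required 1.1.

Most of the destruction would then have to come from photons above $E_D$. For that regime we rely on published cascade calculations, which find that D is underproduced or ³He is overproduced [4,7,8]. Together with those results, Eq. (21) excludes a photodisintegration solution by any two-body radiative decay that makes all of the dark matter. It does not cover hadronic or catalytic mechanisms, or a small hot component as in Ref. [10].

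**Ladder superWIMPs.** All of the ladder's photons lie in the window, so $\delta=\delta_w$ and

$$\delta=\frac{\rho_{\rm DM}}{n_e}\,\frac{\Delta m}{m}\,\frac{\langle W(\omega)\rangle}{\omega},$$

where the average is over emission times. At $\omega=2.18$ MeV we have $\sigma_7=0.0543$ mb, $\sigma_C=139.3$ mb and $s=(t_*/t)^{3/2}$ with $t_*=9.85\times10^4$ s. Equation (18) then gives

$$1.02\,F(u)\le\frac{\delta}{\Delta m/m}\le1.15\,F(0.80u),\qquad F(u)=1-u\int_0^\infty\frac{e^{-uy}\,dy}{1+y^{3/2}}, \tag{22}$$

with $u=t_*/\tau$. For the benchmark, $F(0.197)=0.75$ and $F(0.158)=0.79$.

The lower bound must be corrected for absorption. Discarding all emission above 4.5 keV lowers $F$ by 0.02. Residual pair production and the correction to $\Sigma_\gamma$ lower it by less than 0.01. Hence

$$0.73\,\frac{\Delta m}{m}\le\delta\le0.91\,\frac{\Delta m}{m}. \tag{23}$$

For $\Delta m/m=1.8$ this is $1.31\le\delta\le1.64$, and Eq. (11) gives

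$$\boxed{\;^7{\rm Li/H}=(1.3\text{–}1.7)\times10^{-10}.\;} \tag{24}$$

The coefficient of order one in Eq. (23) is not adjusted. Once $\omega$ is near the top of the window, it follows from the dark matter density and known cross sections. The required splitting is then comparable to the dark matter mass, as anticipated in Ref. [2].

**Deuterium.** The line lies 46 keV below $E_D$, and two effects can bridge this gap. We consider $T\le6$ keV, since earlier photons are mostly absorbed by pair production.

The first effect is Doppler broadening. Along a fixed direction, each recoil kick is uniformly distributed. The emitter's velocity therefore has a sub-Gaussian tail with variance parameter at most

$$\frac13\sum_{n=0}^{N-1}\frac{\omega^2}{(m+n\omega)^2}<\frac{\omega}{3m}.$$

Adding the deuteron's thermal variance $T/m_D$ gives a line width of at most 7.1 keV. The fraction of photons above threshold is at most $\exp[-46^2/(2\times7.1^2)]<10^{-9}$.

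The second effect is thermal upscattering. By detailed balance, a gain $\Delta E$ is suppressed by $e^{-\Delta E/T}$ relative to the same loss. Equation (14) gives $(R_C+R_\gamma)/\Sigma\lesssim1.3~{\rm MeV}^{-1}$ near $x=1$. The probability of crossing threshold is then about $1.3\,(T/{\rm MeV})\,e^{-46\,{\rm keV}/T}$ or less, and it stays below $10^{-5}$ when the line width is included.

The deuteron cross section never exceeds about 2.5 mb, or $46\,\sigma_7(\omega)$. The destroyed fraction of deuterium is therefore $\lesssim10^{-3}$. No ⁴He is broken up, and no ⁶Li is produced.

Table I compares this result with the recent solutions of Ref. [9]. Those solutions also remove a $2\sigma$ deficit in D/H found with one set of nuclear rates. Ours leaves that deficit unchanged.

**Table I.** All rows but the last are from the text and benchmark table of Ref. [9].

| | $10^{10}\,{}^7$Li/H | ⁶Li/⁷Li | $Y_p$ | Supplies dark matter |
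|---|---|---|---|---|
| Observed | $1.45\pm0.25$ | below 0.6–1.7% | $0.2458\pm0.0013$ | |
| Standard BBN | 5.53 | negligible | 0.2471 | no |
| Decaying particles | 2.18–2.32 | 5–17% | 0.2479–0.2484 | no |
| Q-ball populations | 1.52–2.18 | 0.2–1.5% | 0.2476–0.2482 | no |
| Ladder superWIMP | 1.3–1.7 | negligible | 0.2471 | yes |

## IV. Entropy Production

The photon entropy density is $4\rho_\gamma/3T$. A small thermalized release therefore changes the baryon-to-photon ratio by

$$\frac{\Delta\eta}{\eta}=-\frac34\,\epsilon . \tag{25}$$

For an exponential history, $\epsilon=(\sqrt\pi/2)\,\zeta_{\rm EM}/[2.70\,T(\tau)]$. Multiplying $3\epsilon/4$ by the photon share $2/3.91$ of the total entropy reproduces the coefficient $1.10\times10^{-4}$ found in Ref. [2].

Equation (12) turns this into a lower bound. Any solution that destroys ⁷Be in the window has

$$|\Delta\eta/\eta|\ge3\times10^{-4},$$

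whatever its spectrum or history. In contrast, Eqs. (4) and (6) limit two-body decays with $\tau\lesssim10^7$ s to $\epsilon\lesssim10^{-4}$.

The ladder benchmark has $\epsilon=1.1\times10^{-3}$ and $|\Delta\eta/\eta|=8\times10^{-4}$. Since D/H $\propto\eta^{-1.6}$, this lowers D/H by 0.13%, and the total change including photodisintegration is below 0.3%. The effective number of neutrinos falls by 0.003. Both shifts are well within present errors.

## V. Implications for CMB Black Body Distortions

Energy released before $z\sim10^5$ produces a chemical potential [21]

$$\mu\simeq1.4\int e^{-(t_{\rm dC}/t)^{5/4}}\,d\epsilon,\qquad t_{\rm dC}=6.1\times10^6~{\rm s}. \tag{26}$$

The current limit is $|\mu|<4.7\times10^{-5}$ [22].

For two-body photon decays in this era with $\tau\gg t_{\rm dC}$, Eq. (4) gives $\mu\simeq6.8\times10^3\langle v_0\rangle$. The distortion then measures the dark matter velocity directly, and the limit implies $\langle v_0\rangle<7\times10^{-9}$.

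For the ladder, Eq. (26) becomes

$$\mu=1.4\,\epsilon\,\frac2{\sqrt\pi}\int_0^\infty dy\,\sqrt y\,\exp\left[-y-\left(\frac{t_{\rm dC}}{\tau y}\right)^{5/4}\right]. \tag{27}$$

At the benchmark, a saddle-point evaluation gives $2.9\times10^{-3}$ for the integral, and $\mu\approx5\times10^{-6}$. The exponential factor in Eq. (26) is approximate, so this value is uncertain by some tens of percent.

The lifetime need not be tuned. Equations (22) and (27) give solutions from $\tau\approx10^5$ s, with $\Delta m/m\approx4$, to $\tau\approx9\times10^5$ s, with $\Delta m/m\approx1.6$, where $\mu$ approaches the present limit. A spectrometer sensitive to $\mu\sim5\times10^{-8}$, such as PIXIE [23], would test lifetimes above about $2\times10^5$ s.

## VI. Implications for Particle Physics

The large energy release and the large number of photons are not peculiar to Eq. (7). Equations (18) and (19) give $W\le5.3\times10^{-4}$ and $k\le2.4\times10^{-4}~{\rm MeV}^{-1}$. Any superWIMP that solves the problem by emitting $N_\gamma$ photons in the window must therefore satisfy

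$$\frac{\Delta m}{m}\ge0.73\,\delta,\qquad N_\gamma\ge\frac{m\,\delta}{3.04~{\rm MeV}}. \tag{28}$$

A 100 GeV superWIMP with $\delta=1.5$ needs at least $4.9\times10^4$ photons. The benchmark is within a factor of two of this minimum.

The ladder states are far too heavy to be made in supernovae. Their largest dipole, $\sqrt N d\approx6\times10^{-9}~{\rm GeV}^{-1}$, is too small for colliders or direct detection. Above the weak scale, $F_{\mu\nu}$ is replaced by the hypercharge field strength. The separate number symmetries of the levels are broken only by $d$, so an amplitude that skips a level carries an additional power of $d$.

The parent must be produced without filling the lower levels, which calls for a low reheating temperature. As an example, let a 1 TeV scalar reheat the universe to $T_{\rm RH}=0.1$ GeV. A branching ratio of about $3\times10^{-8}$ to $\psi_N\bar\psi_N$ gives the required number-to-entropy ratio $Y=4.4\times10^{-12}$. This coupling respects the level symmetries, and the parents slow to velocities below $10^{-4}$ before window photons become effective.

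Thermal production during reheating scales as $T_{\rm RH}^7$ [24]. Its order of magnitude is

$$Y\sim\alpha\,d^2M_{\rm Pl}T_{\rm RH}^7\sum_n\frac{n}{(m+n\omega)^6}\approx\frac{\alpha\,d^2M_{\rm Pl}T_{\rm RH}^7}{20\,\omega^2m^4}\sim4\times10^{-16},$$

which is negligible.

The model has real costs. Its abundance does not come from thermal freeze-out, so it lacks one attraction of the original scenario. The spacing must lie in the upper part of the window, as in every efficient solution of this type. Equation (7) is also an effective theory, and we have not derived the oscillator from a microscopic model.

## VII. Conclusions and Future Directions

Selective destruction of ⁷Be requires a minimum heating of the CMB, given by Eq. (12) for every spectrum and history. In a two-body decay, that heating comes with a recoil that makes the dark matter too warm. Combined with existing results for harder photons, this rules out the photodisintegration explanation of lithium for two-body superWIMPs at all masses and lifetimes.

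The connection between dark matter and lithium survives if the parent loses its mass in many small steps. A weak-scale particle descending an oscillator ladder leaves all of the dark matter cold and brings ⁷Li to its observed value. The other light elements keep their standard abundances. For much of the allowed range of lifetimes, the same photons produce an observable $\mu$ distortion.

Two extensions would be useful. A full Lyman-α analysis would replace the matching in Eq. (6) and determine the largest fraction of dark matter that two-body decays may supply. A composite particle with a nearly harmonic collective mode could provide an origin for the ladder and for its initial excitation.
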